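\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\def\Im{\mathop{\mathrm{Im}}\nolimits}
\def\Hom{\mathop{\mathrm{Hom}}\nolimits}
\def\dim{\mathop{\mathrm{dim}_k}\nolimits}
\def\HH{\mathop{\mathrm{HH}}\nolimits}
\def\car{\mathop{\mathrm{char}}\nolimits}
\def\res{\mathop{\mathrm{res}}\nolimits}

\def\R{\mathcal R}
\def\P{\mathcal P}
\def\C{\mathcal C}
\def\G{\mathcal G}
\def\E{\mathcal E}
\def\M{\mathcal M}
\def\S{\mathcal S}
\def\T{\mathcal T}
\def\nE{N\mathcal E}

\begin{document}

\title{Hochschild cohomology of quadratic string algebras:\\ a short proof of the theorems of Redondo and Rom\'an}
\author{Claude}
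\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Redondo and Rom\'an determined the dimensions of the Hochschild cohomology groups of a quadratic string algebra, and proved that a gentle cycle forces the cup product and, in characteristic zero, the Lie bracket to be non-trivial. We give short proofs of these theorems. The dimensions come from one cancellation in Bardzell's complex and one comparison of coefficients. The theorem on the bracket is deduced from the theorem on the cup product by means of the Poisson identity. The proofs work over any field and for all almost gentle algebras.
\end{abstract}

\section{Introduction}

Let $k$ be a field and let $A=kQ/I$ be a finite dimensional algebra given by a quiver with relations. Its {\bf Hochschild cohomology} $\HH^*(A)$ is a Gerstenhaber algebra under the cup product and the Lie bracket~\cite{G}. When $I$ is generated by paths, the groups $\HH^n(A)$ are the cohomology groups of a combinatorial complex obtained from Bardzell's resolution~\cite{B}.

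This cohomology has been studied for several families related to {\bf string algebras}. Cibils treated algebras with radical square zero~\cite{C}, the triangular case is the subject of~\cite{Bu,RR1}, and Ladkani found the dimensions for gentle algebras~\cite{L}. The whole Gerstenhaber structure is now known for gentle algebras~\cite{CSSS} and for their graded and skew versions~\cite{O,BSSWW}. These later results do not cover all {\bf quadratic} string algebras. For that class, the only treatment we know is due to Redondo and Rom\'an~\cite{RR}.

Our aim is to give a simpler proof of the main results of~\cite{RR}, namely Theorems 3.13, 3.14, 4.8 and 4.9 of that paper. They are stated below in terms of certain sets of paths and of pairs of paths, introduced in Definitions \ref{tipos} and \ref{ciclos}. In particular $\G_n$ is the set of {\bf gentle cycles} of length $n$, and $g_n$ counts them up to rotation if $n$ is even or $\car k=2$, and is zero otherwise.

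\medskip

{\bf Theorem} (Theorem \ref{dimension}) {\it For a quadratic string algebra $A$ and $n\geq 2$,
\begin{align*}
\dim \HH^0(A) &= |\M_0|+1,\\
\dim \HH^1(A) &= |\M_1|+|Q_1|-|Q_0|+1+g_1,\\
\dim \HH^n(A) &= |\M_n|+|\S_n|+|\E_n|-|\nE_{n-1}|+g_n+g_{n-1}.
\end{align*}}

{\bf Theorem} (Theorems \ref{cup} and \ref{lie}) {\it Suppose moreover that $\G_n\neq\emptyset$ for some $n\geq1$. Put $m=n$ if $n$ is even or $\car k=2$, and $m=2n$ otherwise. Then, for all $a,b\geq 1$,
\begin{itemize}
\item[(i)] $\HH^{am}(A)\cup\HH^{bm}(A)\neq 0$;
\item[(ii)] $[\HH^{am+1}(A),\HH^{bm+1}(A)]\neq 0$, provided that $\car k=0$ and $a\neq b$.
\end{itemize}}

\medskip

We start from the same complex as~\cite{RR}, whose basis consists of pairs of parallel paths. The argument is then shortened in three ways.
\begin{itemize}
\item In~\cite{RR} kernels and images are found by going through the possible configurations at both ends of a pair. We show that the two ends are independent. Dividing by one acyclic subcomplex then leaves a complex whose cohomology can be read off, in all degrees at once.
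\item The cochains with values in the vertices are handled in~\cite{RR} with a norm exact sequence and with an explicit left inverse defined by cases. We replace both by one comparison of coefficients.
\item The bracket is computed in~\cite{RR} with comparison morphisms to and from the bar resolution and with formulae for all the operations $\circ_i$. We only need the inclusion of Bardzell's resolution in the bar resolution. Both the value of the bracket and its non-vanishing follow formally from the existence of a non-nilpotent class.
\end{itemize}
No result of~\cite{RR} is used. The general cochain formulae for the bracket and the vanishing criteria in Sections 4.2 and 4.3 of that paper are not needed, and we do not reprove them.

Several ingredients have earlier sources. The separation of the cochains with values in the vertices appears in~\cite{C,RR}. The bijections in Lemma \ref{extremos} are one-sided forms of those in~\cite[Lemma 3.4]{RR}, and cancelling along a bijection is the basic step of algebraic Morse theory~\cite{Sk1}. For the product on the small complex of a Koszul algebra see~\cite{BGSS,N}. The space found in Proposition \ref{centro} is the graded centre of the Koszul dual, compare~\cite[Theorem 4.1]{BGSS}, and coefficients are compared in a similar way for gentle algebras in~\cite{CSSS}. Computing brackets from Euler derivations and the Poisson identity is a method used in~\cite{MNPRS}, building on~\cite{SA}. Here it also shows that the classes involved are non-zero.

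Section 2 fixes the notation. Section 3 contains the computation of the dimensions, and Section 4 deals with the cup product and the Lie bracket.

\section{Preliminaries}

\subsection{Quivers and relations}

Throughout, $Q$ is a finite connected quiver with vertices $Q_0$, arrows $Q_1$, and source and target maps $s,t$. Paths are composed from left to right, $|\gamma|$ is the length of a path $\gamma$, and $e_i$ is the trivial path at the vertex $i$. We write $kX$ for the vector space with basis $X$, and $E=kQ_0$.

The ideal $I$ is generated by a set $\R$ of paths of length two, called {\bf relations}, and $A=kQ/I$ is assumed to be finite dimensional. The set $\P$ of paths containing no relation is a basis of $A$. We will use the following fact:
\begin{equation}\label{finito}
\mbox{if $\alpha_1\cdots\alpha_l\in\P$ is an oriented cycle, then $\alpha_l\alpha_1\in\R$.}
\end{equation}
Indeed, otherwise all the powers of this cycle would belong to $\P$.

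\subsection{String algebras}

The algebra $A$ is a {\bf quadratic string algebra} if the following conditions of~\cite{SW} hold:
\begin{itemize}
\item[S1)] at most two arrows start, and at most two arrows end, at any given vertex;
\item[S2)] given $\alpha\in Q_1$, at most one arrow $\beta$ satisfies $\alpha\beta\in\P$, and at most one arrow $\beta$ satisfies $\beta\alpha\in\P$.
\end{itemize}
From now on we assume only S2), that is, $A$ is {\bf almost gentle} in the sense of~\cite{GrS}. Reversing all the arrows preserves our hypotheses, so each statement has a mirror image with left and right interchanged.

\section{Hochschild cohomology groups}

\subsection{Bardzell's complex}

All tensor products are taken over $E$. Since $E$ is separable, $\HH^*(A)$ can be computed from the relative bar resolution $A\otimes A^{\otimes n}\otimes A$. The cup product and the bracket are given by the usual formulae on the cochains $\Hom_{E-E}(A^{\otimes n},A)$, see~\cite{GS}.

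Let $AP_0$ be the set of trivial paths and, for $n\geq 1$, let $AP_n$ be the set of paths $\alpha_1\cdots\alpha_n$ with $\alpha_i\alpha_{i+1}\in\R$ for $1\leq i<n$. Put $AP=\bigcup_n AP_n$, and identify such a path with $\alpha_1\otimes\cdots\otimes\alpha_n\in A^{\otimes n}$. The inner terms of the bar differential vanish on these tensors, so the bimodules $A\otimes kAP_n\otimes A$ form a subcomplex of the bar resolution. By Bardzell's theorem~\cite[Theorem 4.1]{B}, see also~\cite{Sk2}, this subcomplex is a projective resolution of $A$. Therefore the restriction
$$\res:\Hom_{E-E}(A^{\otimes n},A)\longrightarrow C^n:=\Hom_{E-E}(kAP_n,A)$$
is a quasi-isomorphism.

By a {\bf pair} of degree $n$ we mean $(\rho,\gamma)\in AP_n\times\P$ with $s(\rho)=s(\gamma)$ and $t(\rho)=t(\gamma)$. We identify it with the map sending $\rho$ to $\gamma$ and the rest of $AP_n$ to zero. These maps are a basis of $C^n$. Define a product on $C=\bigoplus_n C^n$ by
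$$(\rho,\gamma)(\rho',\gamma')=\begin{cases}(\rho\rho',\gamma\gamma') & \mbox{if $\rho\rho'\in AP$ and $\gamma\gamma'\in\P$},\\ 0&\mbox{otherwise.}\end{cases}$$
The cup product of two cochains is $(f\cup g)(x\otimes y)=f(x)g(y)$, so $\res$ is multiplicative. Hence we may identify $\HH^*(A)$ with $H^*(C)$ as rings. The two outer terms of the bar differential give the differential of $C$:
\begin{equation}\label{dif}
dx=\theta x-(-1)^n x\theta\quad\mbox{for $x\in C^n$},\qquad\mbox{where}\quad\theta=\sum_{\alpha\in Q_1}(\alpha,\alpha).
\end{equation}

We call a pair $(\rho,\gamma)$ {\bf short} if $|\gamma|=1$ and {\bf long} if $|\gamma|\geq2$. The short and long pairs span a subcomplex $J$. The set of remaining pairs of degree $n$ is denoted by $\Omega_n$. They have the form $(\rho,e_{s(\rho)})$, and we write them simply as $\rho$. Thus $C^n=k\Omega_n\oplus J^n$.

\subsection{Computations}

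We first compute the cohomology of $J$, and then the cocycles in $k\Omega_n$.

\begin{definition}\label{tipos}
Let $(\rho,\gamma)$ be a pair in $J$ and let $\alpha$ be the first arrow of $\gamma$. The {\bf left type} of the pair is
\begin{itemize}
\item[$1$] if $\rho$ starts with $\alpha$;
\item[$+$] if $\rho$ does not start with $\alpha$, and $\beta\alpha\in\P$ for some arrow $\beta$;
\item[$-$] in the remaining case.
\end{itemize}
The {\bf right type} is the mirror notion, and the {\bf type} lists both, the left one first. Among the pairs of degree $n$,
\begin{itemize}
\item $\M_n$ is the set of pairs of type $(-,-)$;
\item $\T_n$ is the set of short pairs of left type $1$ or of type $(-,1)$;
\item $\S_n$ is the set of pairs in $\T_n$ whose type is not $(1,1)$.
\end{itemize}
\end{definition}

\begin{lemma}\label{extremos}
The following statements and their mirror images hold for pairs in $J$.
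\begin{itemize}
\item[(a)] The map $x\mapsto\theta x$ is a bijection from the pairs of left type $+$ onto the long pairs of left type $1$, and it kills the pairs of left type $1$ or $-$.
\item[(b)] If $\theta x\neq0$, then $x$ and $\theta x$ have the same right type.
\end{itemize}
\end{lemma}

\begin{proof}
Let $x=(\rho,\gamma)$ and let $\alpha$ be the first arrow of $\gamma$. Then $\theta x$ is the sum of the pairs $(\beta\rho,\beta\gamma)$ over the arrows $\beta$ with $\beta\alpha\in\P$ and $\beta\rho\in AP$.

(a) For left type $-$ the first condition is never met, and for left type $1$ the two conditions are incompatible. For left type $+$, condition S2) gives exactly one $\beta$ with $\beta\alpha\in\P$. Either $\rho$ is trivial, or it starts with an arrow $\alpha'\neq\alpha$, and then $\beta\alpha'\in\R$ by S2). So $\beta\rho\in AP$ and $\theta x=(\beta\rho,\beta\gamma)$.

Conversely, a long pair of left type $1$ is uniquely written as $(\beta\rho,\beta\gamma)$ with $\beta\in Q_1$ and $|\gamma|\geq1$. Since $\beta\rho\in AP$ and $\beta\gamma\in\P$, the path $\rho$ does not start with the first arrow of $\gamma$. Hence $(\rho,\gamma)$ has left type $+$.

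(b) Prefixing $\beta$ does not change the last arrow of a non-trivial path, so the claim is clear unless $\rho$ is trivial. In that case $\gamma$ is an oriented cycle, and we have to check that $\beta$ is not its last arrow. This follows from (\ref{finito}), because $\beta\alpha\in\P$.
\end{proof}

\begin{proposition}\label{radical}
For all $n\geq0$ we have $\dim H^n(J)=|\M_n|+|\T_n|$.
\end{proposition}

\begin{proof}
Let $X$ be the span of the pairs of left type $+$ and $Y$ the span of the long pairs of left type $1$. By Lemma \ref{extremos}, left multiplication by $\theta$ is an isomorphism $X\to Y$, and $X\theta\subseteq X$. So (\ref{dif}) shows that $d$ is injective on $X$ and that $K:=X\oplus Y=X\oplus dX$. Thus $K$ is an acyclic subcomplex, and $H^*(J)\cong H^*(J/K)$.

The quotient $J/K$ has a basis formed by the short pairs of left type $1$ and the pairs of left type $-$. On all of them $dx=\pm x\theta$. We apply the mirror image of Lemma \ref{extremos}. If $x$ has left type $1$, then $x\theta\in Y$, so $dx=0$ in $J/K$. Among the pairs of left type $-$, the map $x\mapsto x\theta$ sends those of type $(-,+)$ bijectively onto the long ones of type $(-,1)$, and kills the others. The basis elements left unmatched give a basis of $H^*(J/K)$, and in degree $n$ they are the elements of $\M_n\sqcup\T_n$.
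\end{proof}

The next notions are those of~\cite[Definitions 3.7 and 3.8]{RR}.

\begin{definition}\label{ciclos}
Let $n\geq1$. A cycle $\rho=\alpha_1\cdots\alpha_n\in\Omega_n$ is called
\begin{itemize}
\item[(a)] {\bf complete} if $\alpha_n\alpha_1\in\R$;
\item[(b)] {\bf gentle} if it is complete and, for every $i$ modulo $n$, $\alpha_i\alpha_{i+1}$ is the only relation starting with $\alpha_i$ and the only relation ending with $\alpha_{i+1}$;
\item[(c)] {\bf empty} if $s(\rho)$ is not the middle vertex of any relation.
\end{itemize}
The corresponding sets are $\C_n$, $\G_n$ and $\E_n$, and $\nE_n$ is defined by $\Omega_n=\C_n\sqcup\E_n\sqcup\nE_n$. The rotation $\tau\rho=\alpha_n\alpha_1\cdots\alpha_{n-1}$ permutes $\C_n$ and $\G_n$. We let $g_n$ be the number of $\tau$-orbits in $\G_n$ if $(-1)^n=1$ in $k$, and $g_n=0$ otherwise.
\end{definition}

\begin{proposition}\label{centro}
Let $Z_n$ be the space of cocycles in $k\Omega_n$. Then $\dim Z_0=1$. For $n\geq1$, a basis of $Z_n$ is given by the empty cycles together with, if $(-1)^n=1$ in $k$, the sums of the $\tau$-orbits in $\G_n$. In particular $\dim Z_n=|\E_n|+g_n$.
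\end{proposition}

\begin{proof}
We have $d(\sum_i c_ie_i)=\sum_\alpha(c_{t(\alpha)}-c_{s(\alpha)})(\alpha,\alpha)$ and $Q$ is connected, so $\dim Z_0=1$.

Let $n\geq1$. An empty cycle $\rho$ satisfies $\theta\rho=0=\rho\theta$, and a gentle cycle satisfies $\theta\rho=(\alpha_n\rho,\alpha_n)=(\tau\rho)\theta$. So the listed elements are cocycles. They are linearly independent, since their supports are disjoint.

Now let $u=\sum_\rho c_\rho\,\rho\in Z_n$. The equation $\theta u=(-1)^nu\theta$ reads
$$\sum_{\beta\rho\in AP_{n+1}}c_\rho\,(\beta\rho,\beta)=(-1)^n\sum_{\rho'\beta\in AP_{n+1}}c_{\rho'}\,(\rho'\beta,\beta),$$
and no pair is repeated within either sum. Fix $\rho=\alpha_1\cdots\alpha_n$ with $c_\rho\neq0$. If $\beta\alpha_1\in\R$, then $(\beta\rho,\beta)$ occurs on the left, hence also on the right. This forces $\beta=\alpha_n$, $\rho'=\tau\rho$ and $c_\rho=(-1)^nc_{\tau\rho}$. Together with the mirror argument, we obtain:
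\begin{equation}\label{unica}
\mbox{a relation ending with $\alpha_1$ or starting with $\alpha_n$ must be $\alpha_n\alpha_1$.}
\end{equation}

Suppose that $\rho$ is complete. Taking $\beta=\alpha_n$ and iterating, we get $c_{\tau^i\rho}=(-1)^{ni}c_\rho\neq0$ for all $i$. So (\ref{unica}) applies to every rotation of $\rho$, which means that $\rho$ is gentle. The case $i=n$ gives $(-1)^n=1$ in $k$, and then $c$ is constant on the orbit of $\rho$.

Suppose that $\rho$ is not complete. By (\ref{unica}) no relation starts with $\alpha_n$, so by S2) the only arrow with source $s(\rho)$ is $\alpha_1$. Since no relation ends with $\alpha_1$ either, $\rho$ is empty.
\end{proof}

\subsection{Dimensions of the Hochschild cohomology groups}

\begin{theorem}\label{dimension}
Let $A$ be an almost gentle algebra, for instance a quadratic string algebra. Then, for $n\geq 2$,
\begin{align*}
\dim \HH^0(A) &= |\M_0|+1,\\
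\dim \HH^1(A) &= |\M_1|+|Q_1|-|Q_0|+1+g_1,\\
\dim \HH^n(A) &= |\M_n|+|\S_n|+|\E_n|-|\nE_{n-1}|+g_n+g_{n-1}.
\end{align*}
\end{theorem}

\begin{proof}
The differential maps $k\Omega_n$ into the span of the short pairs and $J$ into the span of the long pairs. So the cocycles of $C^n$ are the direct sum of $Z_n$ and the cocycles of $J^n$, and the coboundaries are $d(k\Omega_{n-1})\oplus d(J^{n-1})$. By Proposition \ref{radical}, for all $n\geq0$,
\begin{equation}\label{general}
\dim\HH^n(A)=\dim Z_n+|\M_n|+|\T_n|-\bigl(|\Omega_{n-1}|-\dim Z_{n-1}\bigr),
\end{equation}
where the last bracket is zero for $n=0$. It remains to substitute Proposition \ref{centro}.

For $n=0$ we have $\T_0=\emptyset$. For $n=1$ we have $\T_1=\{(\alpha,\alpha):\alpha\in Q_1\}$, $|\Omega_0|=|Q_0|$, and $\E_1=\emptyset$ by (\ref{finito}). For $n\geq2$, the short pairs of type $(1,1)$ are the pairs $(\rho\alpha_1,\alpha_1)$ with $\rho=\alpha_1\cdots\alpha_{n-1}\in\C_{n-1}$. Hence $|\T_n|=|\S_n|+|\C_{n-1}|$, while the bracket equals $|\C_{n-1}|+|\nE_{n-1}|-g_{n-1}$.
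\end{proof}

\begin{remark}
These are exactly the formulae of~\cite[Theorems 3.13 and 3.14]{RR}. In the notation of that paper, $\M_0={}^-(Q_0/\!/\P_1)^-$, $\M_n={}^-(0,0)^-_n$ for $n\geq1$, and
$$\S_n=\bigl((1,0)_n\sqcup{}^-(0,1)_n\bigr)\cap(AP_n/\!/Q_1)\quad\mbox{for $n\geq2$.}$$
The number of $\tau$-orbits in $\G_n$ is $\dim k\G_n/\Im(1-\tau)$. So $g_1$ and $g_n+g_{n-1}$ are the terms given there by cases, according to the characteristic and the parity of $n$.
\end{remark}

\begin{example}
Take arrows $\alpha_1,\beta_1:1\to2$ and $\alpha_2:2\to1$ with $\R=\{\alpha_1\alpha_2,\alpha_2\alpha_1,\beta_1\alpha_2\}$, as in~\cite[Example 3.1]{RR}. The only non-empty sets in the formulae are $\M_0=\{(e_2,\alpha_2\beta_1)\}$, $\M_1=\{(\beta_1,\alpha_1)\}$ and, for $i\geq1$,
$$\S_{2i+1}=\{(\beta_1(\alpha_2\alpha_1)^i,\alpha_1),\ (\beta_1(\alpha_2\alpha_1)^i,\beta_1)\},\qquad \nE_{2i}=\{\beta_1\alpha_2(\alpha_1\alpha_2)^{i-1}\}.$$
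The dimensions are therefore $2,3,0,1,0,1,\dots$
\end{example}

\section{Gerstenhaber algebra}

\subsection{The Euler class}

We write the cup product as juxtaposition. Gerstenhaber~\cite{G} proved that $\HH^*(A)$ is graded commutative and that, for classes $x,y,w$ of degrees $p,q,r$,
\begin{equation}\label{poisson}
[x,y]=-(-1)^{(p-1)(q-1)}[y,x],\qquad [xy,w]=[x,w]y+(-1)^{p(r-1)}x[y,w].
\end{equation}
In particular, if $w$ has odd degree, then $[w,-]=-[-,w]$ satisfies the Leibniz rule without signs.

Let $D$ be the derivation of $A$ given by $D(\gamma)=|\gamma|\,\gamma$ for $\gamma\in\P$. We call its class $\delta\in\HH^1(A)$ the {\bf Euler class}.

\begin{lemma}\label{euler}
We have $\delta^2=0$ and $[\delta,\delta]=0$. If $z$ is the class of an element of $Z_m$, then $[\delta,z]=-mz$.
\end{lemma}

\begin{proof}
We have $\res D=\theta$, and $\theta^2=0$ because no path lies in both $\R$ and $\P$. For a cochain $f$ of degree $n$, the definition of the bracket gives
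$$[D,f](a_1\otimes\cdots\otimes a_n)=Df(a_1\otimes\cdots\otimes a_n)-\sum_{i=1}^nf(a_1\otimes\cdots\otimes Da_i\otimes\cdots\otimes a_n).$$
Taking arrows for the $a_i$, we see that $\res[D,f]=W(\res f)$, where $W$ multiplies each pair $(\rho,\gamma)$ by $|\gamma|-|\rho|$. Since $W$ commutes with $d$, it induces $[\delta,-]$ on $H^*(C)$. Finally, $W\theta=0$ and $W$ acts on $k\Omega_m$ as multiplication by $-m$.
\end{proof}

\subsection{Non-vanishing of the cup product and the Lie bracket}

Suppose that $\G_n\neq\emptyset$ for some $n\geq1$. Put $m=n$ if $n$ is even or $\car k=2$, and $m=2n$ otherwise. The square of a gentle cycle is gentle, so we may choose $\rho\in\G_m$. Since $(-1)^m=1$ in $k$, the sum $u$ of the $\tau$-orbit of $\rho$ belongs to $Z_m$ by Proposition \ref{centro}. Let $z\in\HH^m(A)$ be its class.

\begin{theorem}\label{cup}
The class $z$ is not nilpotent. Consequently $\HH^{am}(A)\cup\HH^{bm}(A)\neq0$ for all $a,b\geq1$.
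\end{theorem}

\begin{proof}
For $a\geq 1$ the cycle $\rho^a$ lies in $\Omega_{am}$, and it factors in only one way into paths of length $m$. So it has coefficient $1$ in $u^a$. All coboundaries lie in $J$, hence $z^a\neq0$. In particular $z^az^b=z^{a+b}\neq0$.
\end{proof}

\begin{theorem}\label{lie}
Let $\car k=0$. For all $a,b\geq1$, the classes $v_a=z^a\delta\in\HH^{am+1}(A)$ are non-zero and satisfy
$$[v_a,v_b]=m(a-b)\,v_{a+b}.$$
Consequently $[\HH^{am+1}(A),\HH^{bm+1}(A)]\neq0$ whenever $a\neq b$.
\end{theorem}

\begin{proof}
Here $m$ is even, so $z$ is central and $v_a$ has odd degree. Lemma \ref{euler} and (\ref{poisson}) give
\begin{equation}\label{dos}
[v_a,\delta]=am\,v_a,\qquad [v_a,z]=[z^a,z]\,\delta-m\,z^{a+1}.
\end{equation}
If $v_a=0$, the second identity shows that $z^{a+1}$ is a multiple of $\delta$. Then $z^{2a+2}=0$, because $\delta^2=0$, and this contradicts Theorem \ref{cup}. So $v_a\neq0$.

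Multiplying the same identity by $\delta$, we get $[v_a,z]\,\delta=-m\,v_{a+1}$. The Leibniz rule for $[v_a,-]$ now yields
$$[v_a,z^b\delta]=b\,z^{b-1}[v_a,z]\,\delta+z^b[v_a,\delta]=-bm\,v_{a+b}+am\,v_{a+b}.\qedhere$$
\end{proof}

The possible values of $m$ give the three cases of~\cite[Theorem 4.8]{RR} and the two cases of~\cite[Theorem 4.9]{RR}.

\begin{remark}
In arbitrary characteristic, let $D$ count the occurrences of a fixed arrow $\alpha$ of $\rho$ instead of the length. Then $\res D=(\alpha,\alpha)$, and the proof of Lemma \ref{euler} gives $\delta^2=0$, $[\delta,\delta]=0$ and $[\delta,z]=-\lambda z$, where $\lambda$ is the number of occurrences of $\alpha$ in $\rho$. The proof of Theorem \ref{lie} applies unchanged, since $(-1)^m=1$ in $k$. It shows that $[v_a,v_b]=\lambda(a-b)\,v_{a+b}$, and that this class is non-zero whenever $\lambda(a-b)\neq0$ in $k$.
\end{remark}

\begin{thebibliography}{99}

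\bibitem{B} M. J. Bardzell, {\it The alternating syzygy behavior of monomial algebras}, J. Algebra 188 (1997), 69--89.

\bibitem{BSSWW} X. Bian, S. Schroll, A. Solotar, X.-C. Wang and C. Wen, {\it Hochschild cohomology of graded skew-gentle algebras: Gerstenhaber algebra structure and geometric interpretation}, arXiv:2601.05325.

\bibitem{BGSS} R.-O. Buchweitz, E. L. Green, N. Snashall and \O. Solberg, {\it Multiplicative structures for Koszul algebras}, Q. J. Math. 59 (2008), 441--454.

\bibitem{Bu} J. C. Bustamante, {\it The cohomology structure of string algebras}, J. Pure Appl. Algebra 204 (2006), 616--626.

\bibitem{CSSS} C. Chaparro, S. Schroll, A. Solotar and M. Su\'arez-\'Alvarez, {\it The Hochschild cohomology and the Tamarkin--Tsygan calculus of gentle algebras}, arXiv:2311.08003.

\bibitem{C} C. Cibils, {\it Hochschild cohomology algebra of radical square zero algebras}, in: Algebras and modules II (Geiranger, 1996), CMS Conf. Proc. 24 (1998), 93--101.

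\bibitem{G} M. Gerstenhaber, {\it The cohomology structure of an associative ring}, Ann. of Math. (2) 78 (1963), 267--288.

\bibitem{GS} M. Gerstenhaber and S. D. Schack, {\it Relative Hochschild cohomology, rigid algebras, and the Bockstein}, J. Pure Appl. Algebra 43 (1986), 53--74.

\bibitem{GrS} E. L. Green and S. Schroll, {\it Almost gentle algebras and their trivial extensions}, Proc. Edinb. Math. Soc. 62 (2019), 489--504.

\bibitem{L} S. Ladkani, {\it Hochschild cohomology of gentle algebras}, arXiv:1208.2230.

\bibitem{MNPRS} J. Meinel, V. C. Nguyen, B. Pauwels, M. J. Redondo and A. Solotar, {\it The Gerstenhaber structure on the Hochschild cohomology of a class of special biserial algebras}, arXiv:1803.10909.

\bibitem{N} C. Negron, {\it The cup product on Hochschild cohomology via twisting cochains and applications to Koszul rings}, arXiv:1304.0527.

\bibitem{O} S. Opper, {\it Hochschild cohomology of graded gentle algebras and intrinsic formality}, arXiv:2601.06018.

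\bibitem{RR1} M. J. Redondo and L. Rom\'an, {\it Hochschild cohomology of triangular string algebras and its ring structure}, J. Pure Appl. Algebra 218 (2014), 925--936.

\bibitem{RR} M. J. Redondo and L. Rom\'an, {\it Gerstenhaber algebra structure on the Hochschild cohomology of quadratic string algebras}, Algebr. Represent. Theory 21 (2018), 61--86. Statement numbers refer to arXiv:1504.02495.

\bibitem{Sk1} E. Sk\"oldberg, {\it Morse theory from an algebraic viewpoint}, Trans. Amer. Math. Soc. 358 (2006), 115--129.

\bibitem{Sk2} E. Sk\"oldberg, {\it A contracting homotopy for Bardzell's resolution}, Math. Proc. R. Ir. Acad. 108 (2008), 111--117.

\bibitem{SW} A. Skowro\'nski and J. Waschb\"usch, {\it Representation-finite biserial algebras}, J. Reine Angew. Math. 345 (1983), 172--181.

\bibitem{SA} M. Su\'arez-\'Alvarez, {\it A little bit of extra functoriality for Ext and the computation of the Gerstenhaber bracket}, J. Pure Appl. Algebra 221 (2017), 1981--1998.

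\end{thebibliography}

\end{document}
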